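\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\FDP{\mathrm{FDP}}
\def\FDR{\mathrm{FDR}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\sd{\mathrm{sd}}
\def\bB{\mathbf{B}}
\def\bK{\mathbf{K}}
\def\bW{\mathbf{W}}
\def\bX{\mathbf{X}}
\def\bZ{\mathbf{Z}}
\def\bmu{\boldsymbol{\mu}}
\def\bSigma{\boldsymbol{\Sigma}}
\def\calC{\mathcal{C}}
\def\calH{\mathcal{H}}

\title{\bf A Sharp Weak Dependence Condition for the Asymptotic Variance of the False Discovery Proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The false discovery proportion (FDP) of $p$ weakly dependent tests has the same limit as under independence, but its variance can be very different. For two-sided normal tests with correlations $\sigma_{ij}$, Mei, Yu and Jiang obtained this variance from a mean square linear expansion of FDP. They assumed $\sum_{i,j}|\sigma_{ij}|=O(p^{2-\delta})$ and four further conditions on the signals and correlations. We remove all four and require only $\sum_{i,j}|\sigma_{ij}|=o(p^2/\log p)$. Uniformly over the number, positions and sizes of the signals, the variance of FDP is then asymptotic to the variance of the linear term plus an explicit contribution from the event of no rejection. This contribution cannot always be omitted, but it is negligible as soon as one signal exceeds a fixed negative power of $p$. The order $p^2/\log p$ is sharp: for every $c>0$, the expansion and the variance formula can fail when $\sum_{i,j}|\sigma_{ij}|\le cp^2/\log p$. The positive result follows from a finite sample inequality that also allows the testing threshold to tend to zero. We further show that the logarithm can be dropped for dense, strong signals, and we extend the variance formula to strongly dependent factor models.
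\end{abstract}

\section{Introduction}

Studies in genetics, imaging and finance often test a large number $p$ of hypotheses at once. Suppose that $R$ hypotheses are rejected and that $V$ of these are true nulls. The false discovery proportion and the false discovery rate of \citet{BH95} are
\[
\FDP=V/R,\qquad \FDR=E(\FDP),
\]
with $\FDP=0$ when $R=0$. An investigator obtains a single realization of FDP, so the FDR is informative only to the extent that FDP is close to its mean.

Correlation among the test statistics can greatly increase the variability of the error counts \citep{Owen05,Efron07,SL11}. This effect need not be visible in the limit of FDP. \citet{FHG12} showed that weakly dependent normal statistics give the same limit as independent ones, and they reduced general dependence to weak dependence by conditioning on principal factors.

Several authors have studied the fluctuations around the limit. For the Benjamini--Hochberg procedure, limit laws of FDP were obtained by \citet{Neuvial08} under independence, by \citet{DR11} under equi-correlation, by \citet{DR16} under conditions on the second and fourth powers of the correlations, and by \citet{KO21} under a factor model. Convergence in law does not determine the variance, which may be carried by rare events. Recent work on the same procedure under general Gaussian dependence \citep{Dobriban26,Lei26,SG26,Wei26} concerns worst case error rates and does not give a variance formula.

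The closest work to ours is that of \citet{MYJ22}. At a fixed threshold, they expanded FDP into a constant, a linear combination of the tests, and a remainder that is negligible in mean square. This gives an explicit asymptotic variance. \citet{MJ22} extended the result to $t$-tests under nearly the same conditions. Besides weak dependence at a polynomial rate, these conditions require a positive fraction of alternatives and three inequalities among sums of powers of the correlations. They exclude sparse signals, and also autoregressive correlation with any fixed nonzero coefficient. We know of no later result that removes them.

In this paper we determine how much weak dependence the expansion needs. Theorem \ref{Thm-1} bounds the remainder for every configuration of the signals. It gives the asymptotic variance whenever the average absolute correlation is $o(1/\log p)$, and Theorem \ref{Thm-2} shows that this order cannot be improved. Theorems \ref{Thm-3} and \ref{Thm-4} treat strong signals and strong dependence. Section \ref{Sec-2} gives the setting and the earlier result, Section \ref{Sec-3} states our results, and Section \ref{Sec-4} discusses what remains open. All proofs are in the appendices.

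\section{Expansion of FDP Under Weak Dependence}\label{Sec-2}

Let $\bZ=(Z_1,\ldots,Z_p)^T\sim N(\bmu,\bSigma)$, where $\bSigma=(\sigma_{ij})$ has unit diagonal and may be singular. We test $\mu_j=0$ against $\mu_j\ne0$ for each $j$. The sets $\calH_0=\{j:\mu_j=0\}$ and $\calH_1=\{j:\mu_j\neq0\}$ have sizes $p_0$ and $p_1$. We assume $p_0,p_1\ge1$ throughout, since otherwise FDP equals $0$ or $1(R>0)$.

For a threshold $t\in(0,1)$, put $z=\Phi^{-1}(1-t/2)$, where $\Phi$ and $\phi$ denote the standard normal distribution function and density. The $j$th test is $t_j=1(|Z_j|>z)$. Its mean is $\xi_j=\xi(\mu_j)$, where $\xi(\mu)=\Phi(-z+\mu)+\Phi(-z-\mu)\ge t$. Let $\bar\xi$ be the average of $\xi_j$ over $\calH_1$. Write $V=\sum_{j\in\calH_0}t_j$, $S=\sum_{j\in\calH_1}t_j$, $R=V+S$, and
\[
v=E(V)=p_0t,\qquad s=E(S)=p_1\bar\xi,\qquad \rho=E(R)=v+s,\qquad \theta=v/\rho .
\]
The expansion of interest is
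\begin{equation}\label{expansion}
\FDP=\theta+m+r,\qquad m=\frac{V-\theta R}{\rho},
\end{equation}
which defines the remainder $r$. The linear term has mean zero, and $\Var(m)=V_1(t)+V_2(t)$ with
\begin{align*}
V_1(t)&=\frac1{\rho^4}\Big\{s^2p_0t(1-t)+v^2\sum_{j\in\calH_1}\xi_j(1-\xi_j)\Big\},\\
V_2(t)&=\frac2{\rho^4}\Big\{s^2\!\!\sum_{\substack{i<j\\ i,j\in\calH_0}}\!\!\Cov(t_i,t_j)
-vs\sum_{\substack{i\in\calH_0\\ j\in\calH_1}}\Cov(t_i,t_j)
+v^2\!\!\sum_{\substack{i<j\\ i,j\in\calH_1}}\!\!\Cov(t_i,t_j)\Big\}.
\end{align*}
In $V_1(t)$, \citet{MYJ22} have $p_1\bar\xi(1-\bar\xi)$ in place of $\sum_{j\in\calH_1}\xi_j(1-\xi_j)$. The two agree when all signals have the same magnitude; in general the form above is the exact one.

To state their theorem, define
\[
H(\mu)=(z+\mu)\phi(z+\mu)+(z-\mu)\phi(z-\mu).
\]
Let $\mu_t$ be the root of $H$ in $(z,z+1)$, and let $C_t^{\max}=\sup_{|\mu|<\mu_t}H(\mu)$. Theorem 1 of \citet{MYJ22} states that $E(r^2)=o\{\Var(m)\}$ for fixed $t$ if, for some $\delta,C>0$ and all large $p$,
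\begin{align}
&\sum_{i,j}|\sigma_{ij}|=O(p^{2-\delta}),\label{old-weak}\\
&\limsup_{p\to\infty}\,p_0t/(p_1\bar\xi)<1,\label{old-0}\\
&\sum_{i\ne j;\,i,j\in\calH_0}\sigma_{ij}^2\ \ge\ \frac{C_t^{\max}}{z\phi(z)}\sum_{i\in\calH_1,\,j\in\calH_0,\,|\mu_i|\le\mu_t}\sigma_{ij}^2,\label{old-1}\\
&\sum_{i\ne j;\,i,j\in\calH_0}\sigma_{ij}^2+p\ \ge\ C\sum_{i\ne j;\,i,j\in\calH_1}\sigma_{ij}^2,\label{old-2}\\
&\sum_{i\ne j}\sigma_{ij}^4=o\Big(\sum_{i\ne j;\,i,j\in\calH_0}\sigma_{ij}^2+p_0\Big).\label{old-3}
\end{align}

\section{Asymptotic Variance of FDP}\label{Sec-3}

We first give a result for arbitrary signals and show that its dependence condition is sharp. We then describe two settings in which stronger dependence can be handled.

\subsection{Expansion and variance for arbitrary signals}

For a proper subset $J$ of $\{1,\ldots,p\}$, possibly empty, let $\lambda_J$ be the largest eigenvalue of the matrix obtained from $\bSigma$ by deleting the rows and columns in $J$. Define
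\begin{equation}\label{eta}
N=\frac{p}{t(1-t)},\qquad
\eta=\min_J\Big\{\frac{\lambda_J\log N}{\rho}+\frac{|J|^2}{\rho^2}\Big\},\qquad
\mu^*=\max_j|\mu_j| .
\end{equation}
Thus $\eta$ is small if, after a few tests are set aside, the largest eigenvalue is small compared with $E(R)/\log N$.

\begin{theorem}\label{Thm-1}
For any $p$, $t$, $\bmu$ and $\bSigma$ with $\eta\le1/2000$,
\begin{equation}\label{main}
E\{r^2\,1(R>0)\}\le2000\,\eta\,\Var(m).
\end{equation}
The remaining part of $E(r^2)$ equals $\theta^2P(R=0)$, and
\begin{equation}\label{atom}
P(R=0)\le N^{-1/(2\eta)},\qquad
\theta^2P(R=0)\le\frac{N^{19-1/(2\eta)}}{\min(1,\mu^*)}\,\Var(m).
\end{equation}
\end{theorem}

\begin{remark}
Without conditions such as \eqref{old-0} and \eqref{old-1}, the fluctuations of $V$ and $S$ can cancel in $m$, and $\Var(m)$ can be arbitrarily small. One therefore cannot compare it with the fourth central moments of $V$ and $R$, as \citet{MYJ22} do. We prove instead that, for every $\bmu$ and $\bSigma$, an event carries a negligible fraction of $E(m^2)$ if a slight enlargement of it has probability below a suitable fixed power of $1/N$ (Lemma \ref{lem-rare}). The dependence condition is needed only to show that a large deviation of $R$ is such an event.
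\end{remark}

\begin{corollary}\label{Cor-1}
Fix $t\in(0,1)$ and suppose that
\begin{equation}\label{weak}
\sum_{i,j}|\sigma_{ij}|=o\Big(\frac{p^2}{\log p}\Big)\qquad\text{or}\qquad
\lambda_{\max}(\bSigma)=o\Big(\frac{p}{\log p}\Big).
\end{equation}
Then $\eta\to0$ uniformly in $\bmu$, and the following statements hold.
\begin{itemize}
\item[(a)] Uniformly in $\bmu$,
\begin{align*}
E(r^2)&=\theta^2P(R=0)+o\{\Var(m)\},\\
\Var(\FDP)&=\{1+o(1)\}\{V_1(t)+V_2(t)+\theta^2P(R=0)\},
\end{align*}
and $(\FDR-\theta)^2=o\{\Var(\FDP)\}$. In particular, $E(r^2)=o\{\Var(m)\}$ if and only if $\theta^2P(R=0)=o\{\Var(m)\}$.
\item[(b)] If $\mu^*\ge p^{-a}$ for some fixed $a>0$, then
\begin{equation}\label{conclusion}
E(r^2)=o\{\Var(m)\}\qquad\text{and}\qquad\frac{\Var(\FDP)}{V_1(t)+V_2(t)}\to1 .
\end{equation}
\item[(c)] With no condition on $\mu^*$, \eqref{conclusion} also holds under \eqref{old-0} and \eqref{old-1}.
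\end{itemize}
If $t$ varies with $p$, then (a) and (b) hold along any sequence of models with $\eta\to0$.
\end{corollary}

\begin{remark}
Part (c) shows that the corollary contains Theorem 1 of \citet{MYJ22}. Parts (a) and (b) use none of \eqref{old-0}--\eqref{old-3}, and they allow $p_1=1$ or $p_0=1$. They also allow small thresholds. For example, if $\lambda_{\max}(\bSigma)$ is bounded and $t\le1/2$, it suffices that $pt/\log p\to\infty$.
\end{remark}

\begin{remark}
The term $\theta^2P(R=0)$ in part (a) cannot be omitted. Let $p=3n$, let $X_1,\ldots,X_n$ be independent standard normal variables, and use the statistics $X_i$, $X_i+\mu$, $X_i+\mu$ for $i\le n$. Then $\sum_{i,j}|\sigma_{ij}|=3p$ and \eqref{old-0} holds. For fixed $n$, as $\mu\downarrow0$, we have $\Var(m)\to0$ and $\theta^2P(R=0)\to(1-t)^n/9$. Hence $\Var(\FDP)/\Var(m)\to\infty$ if $\mu$ decreases fast enough with $p$.
\end{remark}

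\subsection{Sharpness of the dependence condition}

Neither $o(\cdot)$ in \eqref{weak} can be replaced by a small constant multiple. This is so even when the signals are dense and their distribution has a fixed continuous limit.

\begin{theorem}\label{Thm-2}
Fix $t,\pi_0\in(0,1)$ and $c>0$. There is a sequence of models with $p_0/p\to\pi_0$, in which the empirical distribution of the nonzero means converges to $\frac12N(z,3)+\frac12N(-z,3)$, such that for all large $p$
\[
\sum_{i,j}|\sigma_{ij}|\le\frac{cp^2}{\log p}\qquad\text{and}\qquad\lambda_{\max}(\bSigma)\le\frac{cp}{\log p},
\]
and $\theta^2P(R=0)=o\{\Var(m)\}$, but for some $\gamma\in(0,1)$,
\[
\frac{E(r^2)}{\Var(m)}\to(1-\gamma)^2,\qquad\frac{\Var(\FDP)}{V_1(t)+V_2(t)}\to\gamma^2 .
\]
\end{theorem}

In these models a common factor moves $V$ and $S$ almost in proportion, so it changes $R$ but nearly cancels in $m$. The variance of $m$ comes from a small block of strong signals that are missed only when the factor is about $\sqrt{\log p}$. On that rare event $R$ is close to $\rho/\gamma$, so the linear term has the wrong denominator. The theorem also shows that $\log N$ in \eqref{eta} cannot be replaced by a factor of smaller order.

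\subsection{Strong signals and strong dependence}

The cancellation just described uses weak signals. When all signals are strong and neither group of hypotheses is sparse, no rate of weak dependence is needed.

\begin{theorem}\label{Thm-3}
Fix $t\in(0,1)$. Suppose that $\liminf\min(p_0,p_1)/p>0$, that $|\mu_j|\ge z+1$ for all $j\in\calH_1$, and that $\sum_{i,j}|\sigma_{ij}|=o(p^2)$. Then \eqref{conclusion} holds.
\end{theorem}

\begin{remark}
The theorem fails for sparse signals. Take a single alternative with mean $z+1$, independent of the nulls. Divide the nulls into $d$ independent blocks of identical statistics, of nearly equal sizes, where $d\to\infty$ and $d=o(\log p)$. Then $\sum_{i,j}|\sigma_{ij}|=o(p^2)$ and $|m|=O(1/p)$. On the other hand, $P(\FDP=0)=(1-t)^d=p^{-o(1)}$ and $P(\FDP\ge1/2)\ge t$. Hence $\Var(\FDP)/\Var(m)\to\infty$.
\end{remark}

\citet{MYJ22} also asked for the asymptotic variance beyond weak dependence. Following \citet{FHG12}, write
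\begin{equation}\label{factor}
\bZ=\bmu+\mathbf L\bW+\bK,
\end{equation}
where $\mathbf L$ is a matrix of loadings, $\bW$ is a standard normal vector of any dimension, and $\bK$ is an independent centered normal vector. Define
\[
\rho_W=E(R\mid\bW),\qquad\theta_W=\frac{E(V\mid\bW)}{\rho_W},\qquad m_W=\frac{V-\theta_WR}{\rho_W}.
\]

\begin{theorem}\label{Thm-4}
Fix $t\in(0,1)$ and $\kappa,a>0$. In \eqref{factor}, suppose that $\Var(K_j)\ge\kappa$ for all $j$, that the correlation matrix of $\bK$ satisfies \eqref{weak}, and that $\mu^*\ge p^{-a}$. Then $E\{(\FDP-\theta_W-m_W)^2\}=o\{\Var(\FDP)\}$, and
\[
\frac{\Var(\FDP)}{\Var(\theta_W)+E\{\Var(m_W\mid\bW)\}}\to1 .
\]
\end{theorem}

Here $\Var(m_W\mid\bW)$ is the analogue of $V_1(t)+V_2(t)$ for the conditional law of the tests. The dependence conditions can be met with at most $\log^2p$ factors for every $\bSigma$ whose smallest eigenvalue is at least $\kappa$. To see this, obtain $\Cov(\bK)$ by truncating the eigenvalues of $\bSigma$ at $p/\log^2p$. At most $\log^2p$ eigenvalues change, the diagonal entries remain at least $\kappa$, and the correlation matrix of $\bK$ has largest eigenvalue at most $p/(\kappa\log^2p)$.

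\section{Discussion}\label{Sec-4}

We have shown that the variance formula $V_1(t)+V_2(t)$ needs no relation between the null and alternative correlations and no lower bound on the proportion of signals. Apart from the explicit term $\theta^2P(R=0)$, it holds whenever the average absolute correlation is $o(1/\log p)$, and it can fail at any positive multiple of $1/\log p$.

Several questions remain. First, the constants in Theorem \ref{Thm-1} are far too large for numerical use, and we do not claim that the rate $\eta$ is optimal when the dependence is much weaker than \eqref{weak} requires. Second, the signals in Theorem \ref{Thm-2} are unbounded. We have not determined the sharp condition for dense signals confined to a fixed bounded set that includes weak values. Third, our results concern normal statistics at a deterministic threshold. They do not cover $t$-tests or thresholds chosen from the data.

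\appendix

\section{Notation}

Write $\|Y\|=\{E(Y^2)\}^{1/2}$ and $\bX=\bZ-\bmu$. Since $p\ge2$, we have $N\ge4p\ge8$. We use the elementary bounds
\[
1-t\le z\le1/t,\qquad t\le e^{-z^2/2},\qquad t\le\xi_j\le t+|\mu_j|,\qquad pt\le\rho\le p .
\]
Both $\theta$ and $1-\theta$ are at least $t/p\ge1/N$. Define
\[
U=\frac Vv-\frac Ss=\sum_ja_jt_j,
\]
where $a_j=1/v$ on $\calH_0$ and $a_j=-1/s$ on $\calH_1$. Then $E(U)=0$, $|U|\le1/t$ and $m=\theta(1-\theta)U$. From \eqref{expansion},
\begin{equation}\label{identity}
r=m\Big(\frac\rho R-1\Big)\ \text{ if }R>0,\qquad m=0\text{ and }r=-\theta\ \text{ if }R=0 .
\end{equation}

We next measure how close the alternatives are to being copies of the nulls. A test is unchanged when its statistic changes sign, so we use the pseudometric
\[
d(i,j)=\min(\|Z_i-Z_j\|,\ \|Z_i+Z_j\|).
\]
For a set of indices $I$, let $w(I)=|I\cap\calH_0|/p_0-|I\cap\calH_1|/p_1$. Note that $w$ is additive and $w(I^c)=-w(I)$. Define
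\[
\Delta=\min\Big\{1,\ \max_{I:\,w(I)\ne0}\ \min_{i\in I,\,j\notin I}d(i,j)\Big\}.
\]
For $x\ge0$, let $\mathcal G_x$ be the graph that joins distinct $i,j$ when $d(i,j)\le x$. The definition of $\Delta$ gives
\begin{equation}\label{balanced}
\text{if $\Delta<1$, every component $\calC$ of $\mathcal G_\Delta$ has $w(\calC)=0$, and $\mu^*\le p\Delta$.}
\end{equation}
For the last inequality, each component then contains a null index $i$, and $|\mu_j|\le d(i,j)\le p\Delta$ for all $j$ in that component. In all cases, therefore,
\begin{equation}\label{Delta}
\Delta\ge\min(1,\mu^*)/p>0 .
\end{equation}

\section{Lemmas}

Lemma \ref{lem-chernoff} is a Chernoff bound derived from a known inequality. Lemmas \ref{lem-lower} and \ref{lem-rare} are the main steps. Lemmas \ref{lem-lower}--\ref{lem-compare} hold for every $t$, $\bmu$ and $\bSigma$.

We use the following case of \citet[Theorem 1(i)]{CDP15}, a form of the Brascamp--Lieb inequality. If a normal vector $(Y_1,\ldots,Y_n)$ has a correlation matrix with largest eigenvalue $\lambda$, then for nonnegative measurable functions $f_j$,
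\begin{equation}\label{BL}
E\prod_jf_j(Y_j)\le\prod_j\big[E\{f_j(Y_j)^\lambda\}\big]^{1/\lambda}.
\end{equation}

\begin{lemma}\label{lem-chernoff}
Let $(Y_1,\ldots,Y_n)$ be a normal vector with positive marginal variances, and let $T=\sum_j1(Y_j\in A_j)$ for Borel sets $A_j$. Let $J$ be a proper subset of the indices, and let $\lambda$ be the largest eigenvalue of the correlation matrix of $(Y_j)_{j\notin J}$. If $b\ge E(T)$ and $0<x\le2b$, then for either sign,
\[
P\big[\pm\{T-E(T)\}\ge x+|J|\big]\le\exp\{-x^2/(4\lambda b)\}.
\]
Moreover, $P(T=0)\le\exp[-\{E(T)-|J|\}/\lambda]$.
\end{lemma}

\begin{proof}
Let $T'$ be the sum over $j\notin J$. The centered versions of $T$ and $T'$ differ by at most $|J|$. For $|u|\le1$, \eqref{BL} gives
\[
E\exp[u\{T'-E(T')\}/\lambda]\le\exp\{E(T')(e^u-1-u)/\lambda\}\le\exp(bu^2/\lambda).
\]
Apply Markov's inequality with $u=\pm x/(2b)$. For the last claim, apply \eqref{BL} to the indicators of $A_j^c$, $j\notin J$, and use $1-q\le e^{-q}$.
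\end{proof}

\begin{lemma}\label{lem-ball}
If $T$ is normal, possibly degenerate, and $\|T\|>0$, then $P(|T|\le x)\le4x/\|T\|$ for all $x>0$.
\end{lemma}

\begin{proof}
We may assume that $\|T\|=1$, $x<1/4$ and $\sd(T)>0$. If $\sd(T)\ge1/2$, the density of $T$ is at most $1$. Otherwise $|E(T)|>3/4$, so $[-x,x]$ is at distance at least $1/2$ from the mean. At such a distance every normal density is at most $2\phi(1)<1$. In both cases the probability is at most $2x$.
\end{proof}

The next proof restricts $U$ to a random line, on which separated rejection boundaries remain separated. The same idea is used to compare sliced and ordinary Wasserstein distances between finite sets \citep{CCO17,Weighill23}.

\begin{lemma}\label{lem-lower}
$E(U^2)\ge\Delta N^{-16}$.
\end{lemma}

\begin{proof}
Put $h=N^{-3}$, $\epsilon=\Delta N^{-7}$ and $g=\epsilon N^{-4}$.

\emph{Step 1: a cluster with an excess of nulls.} There is a set $I$ with $w(I)>0$ whose distance from $I^c$ is at least $\Delta>\epsilon$. It is a union of components of $\mathcal G_\epsilon$, so some component $\calC$ has $w(\calC)>0$. Since $p_0p_1w(\calC)$ is an integer and $\bar\xi\ge t$,
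\begin{equation}\label{excess}
\sum_{j\in\calC}a_j\ge\frac{w(\calC)}t\ge\frac1{tp_0p_1}\ge\frac4{tp^2}.
\end{equation}
The set $\calC$ contains a null index, which we label $1$. We have $d(1,j)\le p\epsilon\le1$ for $j\in\calC$, and $d(j,k)>\epsilon$ for $j\in\calC$, $k\notin\calC$.

Change the signs of the statistics so that $\sigma_j:=\sigma_{1j}\ge0$ for all $j$. Then $d(1,j)^2=\mu_j^2+2(1-\sigma_j)$. Write $Z_j=\sigma_jZ_1+B_j$, where $\bB=(B_j)$ is independent of $Z_1\sim N(0,1)$ and $B_j\sim N(\mu_j,1-\sigma_j^2)$. For $j\in\calC$ it follows that
\begin{equation}\label{cluster}
|\mu_j|\le1,\qquad\sigma_j\ge1/2,\qquad1-\sigma_j\le p\epsilon,\qquad\|B_j\|\le p\epsilon .
\end{equation}
Given $\bB$, consider the step function $U(y)=\sum_ja_j1(|\sigma_jy+B_j|>z)$, so that $U=U(Z_1)$. Terms with $\sigma_j=0$ are constant and are ignored below. Every other term jumps by $-a_j$ at $\ell_j$ and by $a_j$ at $u_j$, where
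\[
\ell_j=(-z-B_j)/\sigma_j,\qquad u_j=(z-B_j)/\sigma_j .
\]

\emph{Step 2: separation of the jumps.} We show that, with probability at least $3/4$, the vector $\bB$ satisfies all of the following:
\begin{itemize}
\item[(i)] $|u_j-z|\le h/2$ for all $j\in\calC$;
\item[(ii)] $|\ell_k-z|>h$ for all $k\in\calH_0$;
\item[(iii)] $|u_j-u_k|>g$ for all $j\in\calC$ and $k\notin\calC$.
\end{itemize}
By \eqref{cluster}, $E|u_j-z|\le2(1+z)p\epsilon\le4p\epsilon/t$ for $j\in\calC$. By Markov's inequality, (i) fails with probability at most $8p^2\epsilon/(th)\le8N^{-2}$.

If $k\in\calH_0$ and $|\ell_k-z|\le h$, then $|(1+\sigma_k)z+B_k|\le h$. The variable inside the absolute value is normal with mean at least $z\ge1-t$. By Lemma \ref{lem-ball}, (ii) fails with probability at most $4ph/(1-t)\le4N^{-2}$.

For $j\in\calC$ and $k\notin\calC$, let $c=\sigma_k/\sigma_j$ and consider the normal variable
\[
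T=\sigma_k(u_j-u_k)=(Z_k-z)-c(Z_j-z).
\]
The statistics have unit variances, so $\|T\|\ge\sd(T)\ge|c-1|$. Hence
\[
\epsilon<\|Z_k-Z_j\|\le\|T\|+|c-1|\,\|Z_j-z\|\le(3+z)\|T\|\le4\|T\|/t .
\]
Lemma \ref{lem-ball} gives $P(|u_j-u_k|\le g)\le P(|T|\le g)\le16g/(t\epsilon)$. There are at most $p^2/4$ pairs, so (iii) fails with probability at most $4p^2g/(t\epsilon)\le4N^{-2}$. The three failure probabilities sum to at most $16N^{-2}\le1/4$.

\emph{Step 3: integration along the line.} Fix $\bB$ satisfying (i)--(iii), and let $O=\bigcup_{j\in\calC}[u_j-g/2,u_j+g/2]$. For almost every $y$, the difference $U(y+g/2)-U(y-g/2)$ is the sum of the jumps located within $g/2$ of $y$. For $y\in O$, these locations are within $g$ of some $u_j$ with $j\in\calC$, and so lie in $[z-h,z+h]$. By (ii) and (iii), each such jump is either a jump $a_j$ at $u_j$ with $j\in\calC$, or a positive jump $1/s$ at $\ell_k$ with $k\in\calH_1$. Each jump of the first kind is counted for a set of $y\in O$ of length exactly $g$. Since $O$ has length at most $pg$, the Cauchy--Schwarz inequality gives
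\[
g\sum_{j\in\calC}a_j\le\int_O\{U(y+g/2)-U(y-g/2)\}\,dy\le2(pg)^{1/2}\Big\{\int_{z-h}^{z+h}U(y)^2dy\Big\}^{1/2}.
\]
By \eqref{excess}, the last integral is at least $4g/(t^2p^5)$. On $[z-h,z+h]$ we have $\phi(y)\ge\phi(z)e^{-zh-h^2/2}\ge t/3$, because $\phi(z)\ge t/\sqrt{2\pi}$ and $zh\le N^{-2}$. Averaging over $\bB$,
\[
E(U^2)\ge\frac34\cdot\frac t3\cdot\frac{4g}{t^2p^5}\ge gN^{-5}=\Delta N^{-16}.\qedhere
\]
\end{proof}

The next lemma rests on an upper bound that is also linear in $\Delta$. The two factors of $\Delta$ cancel, which is why \eqref{main} needs no condition on the signals.

\begin{lemma}\label{lem-rare}
For a Borel set $A\subset\mathbb R^p$, let $A^+$ be the set of points at distance less than $1/p$ from $A$ in the maximum norm. Then
\[
E\{m^21(\bZ\in A)\}\le N^{21}P(\bZ\in A^+)^{1/2}\,\Var(m).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-lower}, it suffices to prove
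\begin{equation}\label{upper}
E\{U^21(\bZ\in A)\}\le N^5\Delta\,P(\bZ\in A^+)^{1/2}.
\end{equation}
If $\Delta=1$, this follows from $|U|\le1/t$. Suppose $\Delta<1$, and let $\mathcal F$ be the union of one spanning tree for each component of $\mathcal G_\Delta$. It has fewer than $p$ edges. Write
\[
U=\frac1t\Big(\frac V{p_0}-\frac S{p_1}\Big)+\frac S{p_1}\cdot\frac{\bar\xi-t}{t\bar\xi}.
\]
By \eqref{balanced}, the first term vanishes if $t_i=t_j$ for every edge $\{i,j\}$ of $\mathcal F$, and the second term lies in $[0,p\Delta/t^2]$. Therefore
\begin{equation}\label{forest}
U^2\le\frac2{t^2}\sum_{\{i,j\}\in\mathcal F}1(t_i\ne t_j)+\frac{2p^2\Delta^2}{t^4}.
\end{equation}

Fix an edge $\{i,j\}$. Choose a sign $\varsigma$ so that $D=Z_i-\varsigma Z_j$ has $\|D\|\le\Delta$, and put $M=(Z_i+\varsigma Z_j)/2$. Then $\Cov(M,D)=0$ and $\tau^2:=\Var(M)=1-\Var(D)/4\ge3/4$. Let $Y=\{M-E(M)\}/\tau$, and write $\bZ=\mathbf cY+\bB$ with $\bB$ independent of $Y$. The entries $c_k=\Cov(Z_k,Y)$ lie in $[-1,1]$, and $D=B_i-\varsigma B_j$ is a function of $\bB$. If $t_i\ne t_j$, then $M$ is within $|D|/2$ of $z$ or $-z$. Given $\bB$, this confines $Y$ to a set of length at most $2|D|/\tau$.

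If $\mathbf cy+\bB\in A$, then $\mathbf cy'+\bB\in A^+$ whenever $|y'-y|<1/p$. On the interval of length $1/p$ that starts at $y$ and runs in the direction of the origin (either direction if $y=0$), we have $|y'|\le\max(|y|,1/2)$, and so $\phi(y')\ge\phi(y)/2$. Thus, for every $y$,
\[
\phi(y)\,1(\mathbf cy+\bB\in A)\le2p\,P(\bZ\in A^+\mid\bB).
\]
Integrating over the above set of $y$ and then over $\bB$, we obtain
\[
P(t_i\ne t_j,\ \bZ\in A)\le\frac{4p}\tau E\{|D|\,1(\bZ\in A^+)\}\le5p\Delta\,P(\bZ\in A^+)^{1/2}.
\]
Together with \eqref{forest}, this proves \eqref{upper}, since $10p^2/t^2+2p^2/t^4\le N^5$.
\end{proof}

\begin{lemma}\label{lem-compare}
$\Var(\FDP)\ge\frac14t^4\,\Var(m)\ge\frac14t^4N^{-21}\min(1,\mu^*)$.
\end{lemma}

\begin{proof}
Let $Q=V-\FDR\cdot R=R(\FDP-\FDR)$, so that $\|Q\|\le p\,\sd(\FDP)$. We have $\rho m=Q-(R/\rho)E(Q)$ and $R/\rho\le1/t$. Hence $\|m\|\le2\|Q\|/(t\rho)\le2\,\sd(\FDP)/t^2$. The second inequality follows from Lemma \ref{lem-lower}, \eqref{Delta} and $\theta(1-\theta)\ge N^{-2}$.
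\end{proof}

\section{Proof of Theorem \ref{Thm-1} and Corollary \ref{Cor-1}}

\begin{proof}[Proof of Theorem \ref{Thm-1}]
Let $J$ attain the minimum in \eqref{eta}. Since $\lambda_J\ge1$ and $\log N\ge1$,
\begin{equation}\label{facts}
\rho/\lambda_J\ge(\log N)/\eta,\qquad|J|\le\sqrt\eta\,\rho,\qquad1/p\le1/\rho\le\eta .
\end{equation}
Put $\epsilon=22\sqrt\eta\le1/2$, and let $A$ be the set of values of $\bZ$ for which $|R-\rho|>\epsilon\rho$. Define
\[
R_+=\sum_j1(|Z_j|>z-1/p),\qquad R_-=\sum_j1(|Z_j|>z+1/p).
\]
The density of $|Z_j|$ is at most $1$, so $|E(R_\pm)-\rho|\le1\le\sqrt\eta\,\rho$. If $\bZ\in A^+$, then $R_+>(1+\epsilon)\rho$ or $R_-<(1-\epsilon)\rho$. Lemma \ref{lem-chernoff}, with $b=2\rho$ and $x=20\sqrt\eta\,\rho$, therefore gives
\[
P(\bZ\in A^+)\le2\exp(-50\eta\rho/\lambda_J)\le2N^{-50}.
\]
We have $|\rho/R-1|\le2\epsilon$ when $\bZ\notin A$, and $|\rho/R-1|\le p$ whenever $R>0$. By \eqref{identity} and Lemma \ref{lem-rare},
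\[
E\{r^21(R>0)\}\le4\epsilon^2\Var(m)+p^2E\{m^21(\bZ\in A)\}\le(1936\eta+\sqrt2\,p^2N^{-4})\Var(m).
\]
Since $\sqrt2\,p^2N^{-4}\le1/p\le\eta$, this proves \eqref{main}.

By \eqref{identity}, $E\{r^21(R=0)\}=\theta^2P(R=0)$. Lemma \ref{lem-chernoff} and \eqref{facts} give $P(R=0)\le\exp\{-\rho/(2\lambda_J)\}\le N^{-1/(2\eta)}$. Lemma \ref{lem-lower} gives $\Var(m)\ge\theta^2N^{-18}\Delta$. Hence
\begin{equation}\label{atom-Delta}
\theta^2P(R=0)\le\Delta^{-1}N^{18-1/(2\eta)}\,\Var(m),
\end{equation}
and \eqref{atom} follows from \eqref{Delta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-1}]
We first check that \eqref{weak} provides sets $J$, depending only on $\bSigma$, with
\begin{equation}\label{trim}
|J|=o(p),\qquad\lambda_J=o(p/\log p).
\end{equation}
Under the second condition in \eqref{weak}, take $J=\emptyset$. Under the first, let $\delta_p=p^{-2}(\log p)\sum_{i,j}|\sigma_{ij}|\to0$, and let $J$ consist of the rows of $\bSigma$ whose absolute sum exceeds $\delta_p^{2/3}p/\log p$. Then $|J|\le\delta_p^{1/3}p$. The largest absolute row sum bounds every eigenvalue, so $\lambda_J\le\delta_p^{2/3}p/\log p$. Since $\rho\ge pt$, \eqref{trim} implies that $\eta\to0$ uniformly in $\bmu$. The proofs of (a) and (b) use nothing else.

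\emph{Part (a).} The first claim is immediate from Theorem \ref{Thm-1}. For the others, write
\[
\FDP-\theta=\{m-\theta1(R=0)\}+r1(R>0).
\]
The variable $m$ is centered and vanishes on $\{R=0\}$. Thus the term in braces has mean $-\theta P(R=0)$ and variance $\Var(m)+\theta^2P(R=0)P(R>0)$. By Theorem \ref{Thm-1}, $P(R=0)\to0$ and $\|r1(R>0)\|=o(\|m\|)$. The claims follow from the triangle inequality.

\emph{Part (b).} By \eqref{atom}, $\theta^2P(R=0)/\Var(m)\le N^{19+a-1/(2\eta)}\to0$. Now apply (a).

\emph{Part (c).} By \eqref{atom-Delta} and (a), it suffices to show that $\Delta\ge p^{-3}$ for all large $p$. Suppose instead that $\Delta<p^{-3}$ along a subsequence. Then $\mu^*\le p^{-2}$ by \eqref{balanced}, so $\bar\xi\to t$. For large $p$ we thus have $\mu^*\le\mu_t$ and, by \eqref{old-0}, $p_1\ge p_0$. If $i,i'$ lie in the same component of $\mathcal G_\Delta$, then $|\sigma_{ij}^2-\sigma_{i'j}^2|\le2d(i,i')\le2p\Delta$ for every $j$. By \eqref{balanced}, the averages of $\sigma_{ij}^2$ over $i\in\calH_0$ and over $i\in\calH_1$ therefore differ by at most $2p\Delta$. For $j\in\calH_0$ and large $p$, this gives
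\[
\sum_{i\in\calH_1}\sigma_{ij}^2\ge\sum_{i\in\calH_0}\sigma_{ij}^2-2p^2\Delta>\sum_{i\in\calH_0,\,i\ne j}\sigma_{ij}^2 .
\]
Summing over $j\in\calH_0$ contradicts \eqref{old-1}, because $C_t^{\max}\ge H(0)=2z\phi(z)$.
\end{proof}

\section{Proof of Theorem \ref{Thm-2}}

\emph{The model.} Choose $b>0$ with $4b^2<c$. Let $p$ be large, and put $L=\sqrt{\log p}$, $\beta=b/L$ and $p_0=\lfloor\pi_0p\rfloor$. Write $p_1=n+k$, where $n$ is even and $|k-p^{0.9}|\le1$. Let $W,e_1,\ldots,e_p$ be independent standard normal variables, and let $G$ be the distribution function of $\frac12N(z,3)+\frac12N(-z,3)$. The alternatives are
\begin{align*}
Z_j&=\mu_j+2\beta W+(1-4\beta^2)^{1/2}e_j,\quad\mu_j=G^{-1}\{(j-\tfrac12)/n\},&&1\le j\le n,\\
Z_j&=W-L-z,&&n<j\le n+k .
\end{align*}
Their means are nonzero because $G$ is symmetric and $n$ is even, and their empirical distribution converges to $G$. These means determine $s$. Put $n_0=\lfloor vn/(2s)\rfloor$. Let $n_0$ of the nulls be $Z_j=\beta W+(1-\beta^2)^{1/2}e_j$, and let the other nulls be $Z_j=e_j$. We check below that $n_0\le p_0$.

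Off the diagonal, $\sigma_{ij}$ is the product of the loadings of $Z_i$ and $Z_j$ on $W$. Hence
\[
\sum_{i,j}|\sigma_{ij}|\le p+(2\beta p+k)^2,\qquad\lambda_{\max}(\bSigma)\le1+4\beta^2p+k,
\]
and both dependence bounds hold for large $p$.

\emph{Cancellation of the factor.} Let $e$ be standard normal. Put $Q_x=\beta x+(1-\beta^2)^{1/2}e$ and $q(x)=P(|Q_x|\le z)$, so that $E\{q(W)\}=1-t$. If $\mu\sim G$ is independent of $e$, then $\mu+2\beta x+(1-4\beta^2)^{1/2}e$ has the law of $\pm z+2Q_x$ with an independent fair sign, because $3+(1-4\beta^2)=4(1-\beta^2)$. This variable lies in $[-z,z]$ with probability
\[
\tfrac12P(-z\le Q_x\le0)+\tfrac12P(0\le Q_x\le z)=q(x)/2 .
\]
The number of $\mu_1,\ldots,\mu_n$ in any interval differs by at most $1$ from $n$ times its probability under $G$. With $F=\{L\le W\le L+2z\}$, we therefore have, uniformly in $W$,
\[
E(S\mid W)=n\{1-q(W)/2\}+k(1-1_F)+O(1).
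\]
In particular, $s=n(1+t)/2+O(k)$, so $n_0/p_0\to t/(1+t)<1$. Writing $f(W)=1-t-q(W)$, we obtain
\begin{equation}\label{conditional}
E(V\mid W)-v=n_0f(W),\qquad E(S\mid W)-s=\tfrac n2f(W)-k\{1_F-P(F)\}+O(1).
\end{equation}
By the choice of $n_0$, the terms in $f(W)$ cancel in $U$ up to $O(1/p)$:
\[
E(U\mid W)=(k/s)\{1_F-P(F)\}+O(1/p).
\]
Given $W$, the tests are independent, so $\Var(U\mid W)=O(1/p)$. Also $P(F)=p^{-1/2+o(1)}$, so $\alpha:=(k/s)P(F)^{1/2}=p^{-0.35+o(1)}$. It follows that $\|U-(k/s)1_F\|=o(\alpha)$. Since $\theta$ has a limit in $(0,1)$,
\begin{equation}\label{carried}
\|m\|=p^{-0.35+o(1)},\qquad\|m1_{F^c}\|=o(\|m\|).
\end{equation}

\emph{The denominator.} We have $n_0+n/2=\rho n/(2s)+O(1)=\{1+o(1)\}\rho/(1+t)$. By \eqref{conditional}, uniformly in $W$,
\[
\frac{E(R\mid W)}\rho=1+\frac{f(W)}{1+t}+o(1)=\frac{2-q(W)}{1+t}+o(1).
\]
By Hoeffding's inequality given $W$, the event $\Omega=\{|R-E(R\mid W)|\le p^{2/3}\}$ has $P(\Omega^c)\le2\exp(-2p^{1/3})$. On $\Omega$ we have $R\ge\rho/3$ for large $p$. In particular, $P(R=0)=o\{\Var(m)\}$. On $F$, $\beta W\to b$ and $q(W)\to1-\xi(b)$ uniformly. Thus, uniformly on $F\cap\Omega$,
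\[
\frac\rho R\to\gamma:=\frac{1+t}{1+\xi(b)}\in(0,1).
\]
On $\Omega$ we have $\FDP-\theta-\gamma m=m(\rho/R-\gamma)$. In absolute value this is $o(1)|m|$ on $F\cap\Omega$ and at most $3|m|$ on $F^c\cap\Omega$. On $\Omega^c$, $\FDP-\theta-\gamma m$ is bounded. By \eqref{carried},
\[
\|\FDP-\theta-\gamma m\|=o(\|m\|),
\]
which gives both limits in the theorem.\qed

\section{Proofs of Theorems \ref{Thm-3} and \ref{Thm-4}}

\begin{proof}[Proof of Theorem \ref{Thm-3}]
Let $\omega_j=e^{-\mu_j^2/2}$ and $q=p^{-2}\sum_{i,j}\omega_i\omega_j\sigma_{ij}^2$. Then $q>0$ and $q\to0$. We bound $\Var(m)$ below by the second order term of its Hermite expansion, a standard tool for exceedance counts \citep{SL11,DR16}. Integration by parts gives $E\{t_j(X_j^2-1)\}=H(\mu_j)$. The projection of $U$ on the second Wiener chaos is thus $\frac12\sum_ja_jH(\mu_j)(X_j^2-1)$, and
\[
E(U^2)\ge\frac12\sum_{i,j}a_iH(\mu_i)\,a_jH(\mu_j)\,\sigma_{ij}^2 .
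\]
We have $H(0)>0$. Since $x\phi(x)$ is strictly decreasing on $[1,\infty)$, the continuous function $-H(\mu)e^{\mu^2/2}$ is positive for $|\mu|\ge z+1$. It also tends to infinity with $|\mu|$. As $v,s\le p$, there is a constant $c_1>0$ with $a_jH(\mu_j)\ge c_1\omega_j/p$ for all $j$. Since $\theta(1-\theta)$ is bounded away from zero, $\Var(m)\ge c_2q$ for a constant $c_2>0$.

Fix $\epsilon\in(0,t/4)$. We claim that $P(|R-\rho|>2\epsilon p)=o(q)$. Let $L=\{\frac12\log(1/q)\}^{1/2}\to\infty$ and $I=\{j:|\mu_j|\le L\}$. For $i,j\in I$ we have $\omega_i\omega_j\ge\sqrt q$, so $\sum_{i,j\in I}\sigma_{ij}^2\le p^2\sqrt q$. The correlation matrix of $(Z_j)_{j\in I}$ thus has largest eigenvalue at most $pq^{1/4}$. Lemma \ref{lem-chernoff} with $b=p$ gives
\[
P\Big\{\Big|\sum_{j\in I}(t_j-\xi_j)\Big|\ge\epsilon p\Big\}\le2\exp(-\epsilon^2q^{-1/4}/4)=o(q).
\]
For $j\notin I$, $t_j=0$ forces $|X_j|\ge L-z$. So the count $T=\sum_{j\notin I}(1-t_j)$ has mean $o(p)$. For large $p$, the event $|T-E(T)|>\epsilon p$ implies $T>\epsilon p$, and hence
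\[
\Big(\sum_jX_j^2\Big)^{1/2}\ge(L-z)\sqrt{\epsilon p}\ge\sqrt p+\tfrac12L\sqrt{\epsilon p}.
\]
Put $\lambda=\lambda_{\max}(\bSigma)\le(\sum_{i,j}\sigma_{ij}^2)^{1/2}=o(p)$. The left side has mean at most $\sqrt p$ and is a $\sqrt\lambda$-Lipschitz function of a standard normal vector. By Gaussian concentration, the event has probability at most $\exp\{-\epsilon pL^2/(8\lambda)\}=q^{\epsilon p/(16\lambda)}=o(q)$. This proves the claim.

If $|R-\rho|\le2\epsilon p$, then $|\rho/R-1|\le4\epsilon/t$. In all cases $|r|\le1+1/t$. By \eqref{identity}, $E(r^2)\le(4\epsilon/t)^2\Var(m)+o(q)$. Since $\epsilon$ is arbitrary, \eqref{conclusion} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-4}]
Given $\bW$, each test rejects with probability at least $t_\kappa=2\Phi(-z/\sqrt\kappa)$. Hence $\rho_W\ge t_\kappa p$, and $r_W=\FDP-\theta_W-m_W$ is bounded by $1+1/t_\kappa$ in absolute value. Choose $J$ and $\lambda_J$ as in \eqref{trim} for the correlation matrix of $\bK$, and fix $\epsilon\in(0,1/4)$. Apply Lemma \ref{lem-chernoff} given $\bW$, with $b=p$ and $x=\epsilon t_\kappa p/2$. For large $p$ we obtain
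\[
P(|R-\rho_W|>\epsilon\rho_W)\le2\exp\{-\epsilon^2t_\kappa^2p/(16\lambda_J)\}.
\]
The right side decreases faster than any power of $p$, so it is $o\{\Var(\FDP)\}$ by Lemma \ref{lem-compare}. As in \eqref{identity}, $r_W=m_W(\rho_W/R-1)$ when $R>0$. Therefore
\[
\|r_W\|\le2\epsilon\|m_W\|+o\{\sd(\FDP)\}.
\]
Since $E(m_W\mid\bW)=0$,
\[
\nu^2:=\Var(\theta_W+m_W)=\Var(\theta_W)+E\{\Var(m_W\mid\bW)\}\ge\|m_W\|^2 .
\]
Also $|\sd(\FDP)-\nu|\le\|r_W\|$. These bounds give $(1-2\epsilon)\|r_W\|\le\{2\epsilon+o(1)\}\,\sd(\FDP)$. Since $\epsilon$ is arbitrary, $\|r_W\|=o\{\sd(\FDP)\}$ and $\sd(\FDP)/\nu\to1$.
\end{proof}

\end{document}
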